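\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\oM}{\overline M}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Aut}{\operatorname{Aut}}
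\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Characteristic classes of nodal maps]{Characteristic classes of nodal maps and the completeness of Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stack of all continuous maps from pointed prestable curves of any genus to a simply connected space $X$. We prove that its rational cohomology is spanned by tautological classes, and that the relations among these depend only on the rational cohomology ring and the second homology group of $X$. It follows that the virtual class of a space of stable maps, viewed in the rational homology of the full mapping stack, contains exactly the information of the ordinary Gromov--Witten invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

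A moduli space of holomorphic curves in $X$ parametrizes maps, yet Gromov--Witten theory examines each map at only finitely many points. A good deal appears to be lost in this way. The space of maps from a surface to $X$ is sensitive to the whole rational homotopy type of $X$. Its cohomology contains secondary classes, such as Hopf invariants, which cannot be obtained by evaluating cohomology classes of $X$. One would like to know whether integrating these classes gives invariants finer than the usual ones.

The idea goes back to the beginning of the subject. Gromov's invariants were bordism classes of spaces of curves \cite{Gro}. McDuff used the Hopf invariant of a loop of holomorphic spheres to distinguish cohomologous symplectic forms on $S^2\times S^2\times T^2$ \cite{McD2}. Smith and Ward recently recast her invariant in terms of the class of the moduli space in the unparametrized mapping space $\Map(S^2,X)/\!\!/SO(3)$. They showed that this class can be changed by a diffeomorphism of a simply connected Fano manifold that acts trivially on cohomology \cite{SW}.

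In both works an area bound excludes bubbling, and the symplectic forms that are distinguished are deformation equivalent. This leaves open whether the mapping space yields new \emph{deformation} invariants, defined in every genus and degree.

Such invariants must take account of nodal curves. A space that receives the virtual class and does not depend on the symplectic form should allow every splitting of the curve class. It should also allow unstable components of degree zero, since these arise on smoothing two components of opposite degrees. We are led to the stack $\cZ_{g,n}(X)$ of \emph{all continuous maps from prestable $n$-pointed curves of genus $g$ to $X$}. Its cohomology classes are the characteristic classes of families of nodal maps, and each of them can be integrated over a virtual class. We determine them rationally.

\begin{theorem}\label{thm:main}
Let $X$ be a simply connected CW complex with finitely many cells in each dimension, and let $g\ge0$ and $n\geq1$. Then $H^*(\cZ_{g,n}(X);\Q)$ is spanned by tautological classes.
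\end{theorem}

\begin{corollary}\label{cor:main}
Let $X$ be a simply connected smooth projective variety. The image of $[\oM_{g,n}(X,\beta)]^{\vir}$ in $H_*(\cZ_{g,n}(X);\Q)$ is determined by the ordinary Gromov--Witten invariants of $X$.
\end{corollary}

\noindent Tautological classes are defined in section~\ref{sec:taut}. A precise form of the corollary, which also addresses symplectic targets, is Corollary~\ref{cor:GW}.

For maps from a fixed surface to the classifying space of a unitary group, generation by K\"unneth components of universal classes is a theorem of Atiyah and Bott \cite{AB}. For a fixed surface and a general target it is false, as one sees from the models of Haefliger \cite{Hae} and Brown--Szczarba \cite{BrS}. Theorem~\ref{thm:main} says that bubbling restores it. The first instance is easy to see. Join two spheres mapping to $S^2$ with degrees $1$ and $-1$, and smooth the node with a parameter $t$. The maps with $|t|=\epsilon$ form a loop of Hopf invariant $\pm1$, and this loop bounds the disc $|t|\le\epsilon$.

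The theorem concerns rational coefficients, so it says nothing about torsion refinements such as those of \cite{AMS}. Nor does it apply to classes that exist only under an area bound; by \cite{SW}, it cannot.

From now on $X$ is as in Theorem~\ref{thm:main} and $n\ge1$. Algebraic stacks are over $\mathbf C$ and carry the analytic topology. Coefficients are rational unless we say otherwise. We write $S_*$ and $S^*$ for singular chains and cochains. Complexes are graded cohomologically, and their tensor products are derived.

\subsection{Tautological classes}\label{sec:taut}

Let $\fM=\fM_{g,n}$ be the smooth Artin stack of prestable curves, with universal curve $\cC$. A point of $\cZ=\cZ_{g,n}(X)$ over a topological space $T$ is a map $T\to\fM$ together with a continuous map $\cC_T\to X$. The (co)homology of $\cZ$ is that of its singular complex, the simplicial groupoid $\cZ(\Delta^\bullet)$.

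By a \emph{graph} we mean the dual graph $\Gamma$ of a curve in $\fM$, with its legs and vertex genera. Put $\fM_\Gamma=\prod_v\fM_{g_v,n_v}$. The gluing map $\xi_\Gamma:\fM_\Gamma\to\fM$ is finite, and we write $\cC_\Gamma$ and $\cZ_\Gamma$ for the pullbacks of $\cC$ and $\cZ$. Let $B_\Gamma$ be the set of legs and edges of $\Gamma$. It indexes disjoint sections of $\cC_\Gamma$.

Let $\Lambda=H_2(X;\Z)$. If $V$ is the vertex set of $\Gamma$, put
\[
\Lambda_\Gamma=\Lambda^V,\qquad
\Fun_\Gamma=\{\text{functions }\Lambda_\Gamma\to\Q\},\qquad
P_\Gamma=\Sym\bigl(H^2(X)^V\bigr).
\]
Thus $P_\Gamma\subset\Fun_\Gamma$ is the ring of polynomial functions. The multidegree of a map is a locally constant $\Lambda_\Gamma$-valued function on $\cZ_\Gamma$, so $\Fun_\Gamma$ maps to $H^0(\cZ_\Gamma)$. When $\Gamma$ is the dual graph of $C$ we also write $\Lambda_C$, $\Fun_C$ and $P_C$.

We need the iterated universal curves
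\[
\fM_{g,n}\xleftarrow{\ p\ }\fM_{g,n}^{[k]}\xrightarrow{\ r\ }\fM_{g,n+k}.
\]
For $k=0$ both maps are the identity. The stack $\fM_{g,n}^{[k+1]}$ is the pullback along $r$ of the universal curve of $\fM_{g,n+k}$. The next map $r$ marks the new point, first inserting a rational component if that point is a node or a marking. This is Knudsen's construction \cite{Knu}, used for prestable curves in \cite{Cos,BaS}. The map $p$ is proper and flat. Contracting the inserted components gives $k$ points of the original curve. For $\mathbf k=(k_v)_{v\in V}$, put $\fM_\Gamma^{[\mathbf k]}=\prod_v\fM_{g_v,n_v}^{[k_v]}$. Evaluation at $B_\Gamma$ and at the added points is a map
\[
\ev:\cZ_\Gamma\times_{\fM_\Gamma}\fM_\Gamma^{[\mathbf k]}\longrightarrow X^{B_\Gamma}\times X^{|\mathbf k|}.
\]
The maps $p$ and $\xi_\Gamma$ are proper and representable, with smooth targets. Their fundamental classes are therefore bivariant classes \cite{FM}, and they define Gysin maps after any base change.

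\begin{definition}
A \emph{tautological class} is a class of the form
\begin{equation}\label{eq:taut}
\xi_{\Gamma*}\bigl(\varphi\cdot p_*(r^*\alpha\cdot\ev^*\gamma)\bigr)\in H^*(\cZ),
\end{equation}
where $\varphi\in\Fun_\Gamma$, $\alpha\in H^*(\prod_v\fM_{g_v,n_v+k_v})$ and $\gamma\in H^*(X^{B_\Gamma}\times X^{|\mathbf k|})$.
\end{definition}

These are the decorated strata classes familiar from spaces of stable maps \cite{Opr,Bae}, except that we allow all classes from the moduli of curves. We also determine the relations among them. An explicit presentation is given in Proposition~\ref{prop:present}, and it has the following consequence.

\begin{theorem}\label{thm:relations}
The linear relations among the classes \eqref{eq:taut} depend only on the graded ring $H^*(X)$, the group $\Lambda$, and the pairing between $H^2(X)$ and $\Lambda$.
\end{theorem}

Pullback by a map of targets changes only $\varphi$ and $\gamma$ in \eqref{eq:taut}. The next corollary is therefore immediate from Theorem~\ref{thm:main}.

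\begin{corollary}\label{cor:torelli}
Let $f:X\to Y$ be a map between spaces as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The map $H_*(\cZ_{g,n}(X))\to H_*(\cZ_{g,n}(Y))$ depends only on the maps induced by $f$ on $H_*(-;\Q)$ and $H_2(-;\Z)$.
\item It is injective if those two maps are injective.
\end{enumerate}
\end{corollary}

In particular, a diffeomorphism acting trivially on integral homology acts trivially on $H_*(\cZ)$. This is the statement that fails for smooth domains in \cite{SW}. Part (ii) shows that nothing is lost when $X$ is replaced by a product of Eilenberg--MacLane spaces, namely its infinite symmetric product.

\subsection{Gromov--Witten invariants}

The \emph{ordinary Gromov--Witten invariants} are the numbers
\begin{equation}\label{eq:GW}
\int_{[\oM_{g,n}(X,\beta)]^{\vir}}\alpha\cdot\prod_i\psi_i^{m_i}\ev_i^*\gamma_i,
\end{equation}
where $\gamma_i\in H^*(X)$ and $\alpha$ is pulled back from $\oM_{g,n}$ (see \cite{KM}). We take $\alpha=1$ if $2g-2+n\leq0$. Call $(g,n,\beta)$ \emph{stable} if $\beta\ne0$ or $2g-2+n>0$. We use two properties of virtual classes.
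\begin{enumerate}
\item[(F)] If $(g,n,\beta)$ is stable, the virtual class of $\oM_{g,n+1}(X,\beta)$ is the pullback of that of $\oM_{g,n}(X,\beta)$ to the universal curve.
\item[(S)] For every graph $\Gamma$,
\[
\xi_\Gamma^![\oM_{g,n}(X,\beta)]^{\vir}=\sum_a\Delta^!\prod_v[\oM_{g_v,n_v}(X,a_v)]^{\vir}.
\]
Here $\Delta$ is the product over the edges of the diagonal of $X$. The sum is over those $a\in\Lambda_\Gamma$ with $\sum a_v=\beta$ for which every $(g_v,n_v,a_v)$ is stable.
\end{enumerate}
These hold for smooth projective varieties by \cite{Beh}.

\begin{corollary}\label{cor:GW}
Let $X$ be simply connected. Suppose that it is either a smooth projective variety, or a closed symplectic manifold whose virtual classes define classes in $H_*(\cZ)$ and satisfy \textup{(F)} and \textup{(S)}. For every $c\in H^*(\cZ_{g,n}(X))$, the integral of $c$ over $[\oM_{g,n}(X,\beta)]^{\vir}$ is a linear combination of products of the invariants \eqref{eq:GW} of genus at most $g$. The coefficients depend only on $c$, $\beta$ and the oriented manifold underlying $X$.
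\end{corollary}

Conversely, every invariant \eqref{eq:GW} with $n\ge1$ is such an integral.

\subsection{Diagrams on the stack of curves}\label{sec:diagrams}

The projection $\cZ\to\fM$ is not a fibration, and we need a substitute for local coefficients. We summarize it here and give the proofs in Appendix~\ref{app:diagrams}.

Stratify $\fM_\Gamma$ by the number of nodes, and let $\mathbf E_\Gamma$ be the opposite of its $\infty$-category of exit paths. The objects are curves. A morphism $C'\to C$ is a path along which $C'$ degenerates to $C$. It induces a map $C'\to C$ that collapses the vanishing cycles, and in this way the universal curve gives a functor from $\mathbf E_\Gamma$ to spaces under $B_\Gamma$.

A \emph{diagram} on $\fM_\Gamma$ is a functor $\Psi$ from $\mathbf E_\Gamma$ to the derived $\infty$-category of $\Q$ whose values are uniformly bounded below. We write $\bH^*(\fM_\Gamma,\Psi)$ for the cohomology of $\lim\Psi$.

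Suppose that $\Gamma$ is obtained from $\Gamma'$ by contracting $e$ edges, and let $j:\fM_{\Gamma'}\to\fM_\Gamma$ be the gluing map. A lift of a curve through $j$ extends uniquely along a degeneration. Hence a diagram $\Psi$ on $\fM_{\Gamma'}$ gives a diagram $j_!\Psi$ on $\fM_\Gamma$, whose value at $C$ is the direct sum of the values of $\Psi$ on the finite set $j^{-1}(C)$.

Finally, let $\cC_\Gamma^k$ be the $k$-fold fiber power of $\cC_\Gamma$. Let $\Conf_k\subset\cC_\Gamma^k$ be the open substack where the $k$ points are distinct and avoid $B_\Gamma$. They are allowed to lie at other nodes.

\begin{proposition}\label{prop:formal}
\begin{enumerate}
\item $H^*(\cZ_\Gamma)=\bH^*\bigl(\fM_\Gamma,\ C\mapsto S^*(\Map(C,X))\bigr)$.
\item If $Y$ is $\cC_\Gamma^k$ or $\Conf_k$, with fibers $Y_C$, and $d=\dim\fM_\Gamma$, then
\[
\bH^m\bigl(\fM_\Gamma,\ C\mapsto S_*^{\BM}(Y_C)\bigr)=H^{\BM}_{2d-m}(Y).
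\]
\item $\bH^m(\fM_\Gamma,j_!\Psi)=\bH^{m-2e}(\fM_{\Gamma'},\Psi)$. For the diagram in \textup{(i)}, summation over the fibers of $j$ induces the Gysin map $j_*$.
\item The functor $\bH^*$ commutes with filtered colimits and direct sums of diagrams having a common lower bound.
\end{enumerate}
\end{proposition}

\section{Method of proof}\label{sec:method}

We first study the classes whose dependence on the multidegree is polynomial. These can be described by configurations of points on the curve, and bubbling makes such configurations very simple. We then pass from polynomials to arbitrary functions. In this section we state three lemmas and deduce the main results from them. The lemmas are proved in sections~\ref{sec:fixed}, \ref{sec:conf} and~\ref{sec:fun}.

\subsection{Polynomial classes}

Let $A$ be the minimal Sullivan model of $X$, with augmentation ideal $A_+$. Put $\cA(C)=C\otimes A$, the colimit of the constant $C$-indexed diagram $A$ in the $\infty$-category of commutative differential graded algebras. Evaluation at the points of $C$ gives a natural map of algebras
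\begin{equation}\label{eq:eval}
\cA(C)\longrightarrow S^*(\Map(C,X)).
\end{equation}

\begin{mainlemma}\label{lem:A}
\begin{enumerate}
\item We have $H^0(\cA(C))=P_C$. For every $P_C$-module $N$, the complex $\cA(C)\otimes_{P_C}N$ has no cohomology in negative degrees.
\item The map \eqref{eq:eval} induces an equivalence of diagrams
\[
\cA(C)\otimes_{P_C}\Fun_C\simeq S^*(\Map(C,X)).
\]
\item On $\fM_\Gamma$, the diagram $\cA$ has an exhaustive multiplicative filtration $\cA_0\to\cA_1\to\cdots$ with
\[
\gr_k\cA(C)=A^{\otimes B_\Gamma}\otimes\bigl(S_*^{\BM}((\Conf_k)_C)\otimes A_+^{\otimes k}\bigr)_{\mathfrak S_k}.
\]
There are natural maps $\theta_k:A^{\otimes B_\Gamma}\otimes S_*(C^k)\otimes A^{\otimes k}\to\cA_k(C)$ that lift the evident maps to $\gr_k\cA(C)$. Their composites with \eqref{eq:eval} are given by pullback along evaluation, followed by slant product.
\end{enumerate}
\end{mainlemma}

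On $\fM_\Gamma$ the ring $P_\Gamma$ is a constant subring of $P_C$. It therefore acts on
\[
F_\Gamma=\bH^*(\fM_\Gamma,\cA).
\]

\begin{mainlemma}\label{lem:B}
\begin{enumerate}
\item The image of $F_\Gamma$ in $H^*(\cZ_\Gamma)$ is spanned by classes $j_*p_*(r^*\alpha\cdot\ev^*\gamma)$, where $j:\fM_{\Gamma'}\to\fM_\Gamma$ ranges over gluing maps.
\item $F_\Gamma$ is a free $P_\Gamma$-module.
\end{enumerate}
\end{mainlemma}

\subsection{From polynomials to functions}\label{sec:deduce}

A \emph{connected partition} $\sigma$ of a graph $\Gamma$ is a partition of its vertices into blocks that span connected subgraphs. Contracting all edges within the blocks gives a loopless graph $\Gamma/\sigma$. Summing over the blocks gives a surjection $\Lambda_\Gamma\to\Lambda_{\Gamma/\sigma}$, and hence an inclusion $\Fun_{\Gamma/\sigma}\subset\Fun_\Gamma$.

Let $W_s\Fun_\Gamma$ be the $P_\Gamma$-submodule generated by the $\Fun_{\Gamma/\sigma}$ for which $\sigma$ has at most $s$ blocks. In particular $W_0=0$. If $\Gamma$ has $s$ vertices, put
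\[
N_\Gamma=\Fun_\Gamma/W_{s-1}\Fun_\Gamma .
\]

\begin{mainlemma}\label{lem:C}
The $W_s\Fun_C$ form an exhaustive filtration of the diagram $C\mapsto\Fun_C$ on $\fM$, and
\[
W_s/W_{s-1}=\bigoplus_\Gamma\bigl(\xi_{\Gamma!}(P_C\otimes_{P_\Gamma}N_\Gamma)\bigr)_{\Aut\Gamma}
\]
as diagrams of $P_C$-modules. The sum is over the finitely many loopless graphs with $s$ vertices.
\end{mainlemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Psi_s(C)=\cA(C)\otimes_{P_C}W_s\Fun_C$. By Lemma~\ref{lem:A}, these diagrams lie in nonnegative degrees and their colimit is $S^*(\Map(C,X))$. By Proposition~\ref{prop:formal}~(i) and~(iv),
\[
H^*(\cZ)=\varinjlim_s\bH^*(\fM,\Psi_s).
\]

For every $P_\Gamma$-module $N$ we have
\begin{equation}\label{eq:kunneth}
\bH^*(\fM_\Gamma,\cA\otimes_{P_\Gamma}N)=F_\Gamma\otimes_{P_\Gamma}N .
\end{equation}
Indeed, $N$ has a free resolution of finite length. By Proposition~\ref{prop:formal}~(iv), the limit over $\mathbf E_\Gamma$ therefore commutes with tensoring by $N$. The higher Tor groups vanish by Lemma~\ref{lem:B}~(ii).

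Let $e(\Gamma)$ be the number of edges of $\Gamma$. Lemma~\ref{lem:C}, Proposition~\ref{prop:formal}~(iii) and \eqref{eq:kunneth} give
\begin{equation}\label{eq:graded}
\bH^m(\fM,\Psi_s/\Psi_{s-1})=\bigoplus_\Gamma\bigl(F_\Gamma^{\,m-2e(\Gamma)}\otimes_{P_\Gamma}N_\Gamma\bigr)_{\Aut\Gamma}.
\end{equation}
For each $\Gamma$ in this sum, multiplication of functions defines a map of diagrams $\xi_{\Gamma!}(\cA\otimes_{P_\Gamma}\Fun_\Gamma)\to\Psi_s$. By \eqref{eq:kunneth} it induces a map
\begin{equation}\label{eq:lift}
F_\Gamma\otimes_{P_\Gamma}\Fun_\Gamma\longrightarrow\bH^{*+2e(\Gamma)}(\fM,\Psi_s).
\end{equation}
The composite of \eqref{eq:lift} with the map to \eqref{eq:graded} is the evident surjection onto the summand indexed by $\Gamma$.

It follows that the long exact sequence of $\Psi_{s-1}\to\Psi_s$ breaks into short exact sequences. Thus \eqref{eq:graded} is the associated graded of an exhaustive filtration of $H^m(\cZ)$, and the images of the maps \eqref{eq:lift} span $H^*(\cZ)$. The image of $t\otimes\varphi$ is $\xi_{\Gamma*}(\varphi\cdot t)$. By Lemma~\ref{lem:B}~(i) and the projection formula, this is a linear combination of tautological classes.
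\end{proof}

\subsection{Comparison with Gromov--Witten invariants}

\begin{proof}[Proof of Corollaries~\ref{cor:main} and~\ref{cor:GW}]
Since $H^*(\cZ)$ is dual to $H_*(\cZ)$, it is enough to prove Corollary~\ref{cor:GW}. By Theorem~\ref{thm:main} we may take $c$ to be the class \eqref{eq:taut}. For stable $(g_v,n_v,a_v)$ we have
\[
\oM_{g_v,n_v}(X,a_v)\times_{\fM_{g_v,n_v}}\fM_{g_v,n_v}^{[k_v]}=\oM_{g_v,n_v+k_v}(X,a_v),
\]
and under this identification $r$ classifies the source curve. By (S) and (F), the integral of $c$ is
\[
\sum_a\varphi(a)\int_{\prod_v[\oM_{g_v,n_v+k_v}(X,a_v)]^{\vir}}\alpha\cdot\ev^*\gamma\cdot\ev^*[\Delta],
\]
with $a$ as in (S). By Proposition~\ref{prop:M}, we can write $\alpha$ in terms of gluing pushforwards of $\psi$-classes and of classes from moduli spaces of stable curves. Apply (S) once more, and take K\"unneth decompositions of $\gamma$ and of the diagonals. The result is a linear combination of products of the numbers \eqref{eq:GW}. None of the choices involved the complex or symplectic structure.
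\end{proof}

\section{Maps from a fixed curve}\label{sec:fixed}

Lemma~\ref{lem:A} restates known results in a form that is natural in $C$. Part~(ii) is the model of \cite{Hae,BrS}. Part~(iii) is the filtration by configuration spaces that appears in \cite{BG,Aro,Pir}.

\begin{proof}[Proof of Lemma~\ref{lem:A}~\textup{(i)} and~\textup{(ii)}]
The functor $C\otimes-$ preserves colimits and takes a free algebra $\Sym(U)$ to $\Sym(S_*(C)\otimes U)$. The algebra $A$ is built by successively attaching a graded vector space $U$ of generators, of finite type and in degrees $\ge2$. Hence $\cA(C)$ is built by attaching the generators $H_*(C)\otimes U$. These have nonnegative degrees. Those of degree zero form $H_2(C)\otimes H^2(X)$, and they are closed. So $\cA(C)$ has a model which is semifree over $P_C$, vanishes in negative degrees, equals $P_C$ in degree zero, and is a finite free $P_C$-module in each degree. This proves (i).

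Both algebras in \eqref{eq:eval} lie in nonnegative degrees, so each receives a natural algebra map from its own $H^0$. As $X$ is simply connected, the set of components of $\Map(C,X)$ is $H^2(C;\Lambda)=\Lambda_C$. On $H^0$, the map \eqref{eq:eval} is therefore the inclusion $P_C\subset\Fun_C$. This defines the map of diagrams in (ii).

For $a\in\Lambda_C$, let $\Q_a$ be the quotient of $P_C$ given by evaluation at $a$, and let $\Map_a(C,X)$ be the corresponding component. We have $\Fun_C=\prod_a\Q_a$. Since our model is finite free in each degree, it suffices to prove that
\[
\cA(C)\otimes_{P_C}\Q_a\longrightarrow S^*(\Map_a(C,X))
\]
is a quasi-isomorphism.

For $X=K(\pi,m)$ with $m\ge2$, this follows from the decomposition
\[
\Map(C,K(\pi,m))\simeq\prod_{i=0}^2K(H^i(C;\pi),m-i).
\]
Now let $X_m$ be the Postnikov stages of $X$. For $m\ge3$, the space $\Map_a(C,X_m)$ is the homotopy fiber of
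\[
\Map_a(C,X_{m-1})\longrightarrow\Map(C,K(\pi_mX,m+1)).
\]
The target is simply connected and of finite type. By the Eilenberg--Moore theorem, cochains take this fiber square to a pushout of algebras. The functor $C\otimes-$ preserves the corresponding pushout of Sullivan models, so the assertion follows for each $X_m$ by induction. In a fixed degree both sides stabilize as $m\to\infty$, which proves it for $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}~\textup{(iii)}]
Write $B=B_\Gamma$. Let $K$ be a simplicial set representing $C$ and containing $B$ as a set of vertices. Then $\cA(C)$ is the total complex of the simplicial algebra $m\mapsto A^{\otimes K_m}$ (see \cite{Pir,GTZ}). We have
\[
A^{\otimes K_m}=A^{\otimes B}\otimes\bigoplus_{I}A_+^{\otimes I},
\]
where $I$ ranges over finite subsets of $K_m\smallsetminus B$. Let $\cA_k$ be the sum of the terms with $|I|\le k$. A map of sets under $B$ cannot increase $|I|$, so this is a natural simplicial filtration. It is clearly multiplicative.

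Let $D\subset K^k$ be the simplicial subset where two coordinates agree or one coordinate lies in $B$. Then
\[
\gr_k\cA=A^{\otimes B}\otimes\bigl(S_*(K^k,D)\otimes A_+^{\otimes k}\bigr)_{\mathfrak S_k}.
\]
The subset $D$ is the homotopy colimit of the partial diagonals $K^l$ that cover it. The complement of $\Conf_k$ in $\cC_\Gamma^k$ is covered in the same way by the closed substacks $\cC_\Gamma^l$. This identifies $S_*(K^k,D)$ with $S_*^{\BM}((\Conf_k)_C)$ as a diagram.

The map $\theta_k$ places $k$ elements of $A$ at $k$ given simplices and multiplies them. It lifts the evident map to $\gr_k\cA$. The description of its composite with \eqref{eq:eval} is the definition of \eqref{eq:eval}.
\end{proof}

\section{Configurations on prestable curves}\label{sec:conf}

Fix a graph $\Gamma$. Both parts of Lemma~\ref{lem:B} depend on having unstable curves available.

\subsection{Extending classes across the diagonals}

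The open substack of $\fM_{g,n}^{[k]}$ where no component has been inserted parametrizes prestable curves with $k$ further distinct smooth unmarked points. It is therefore $\fM_{g,n+k}$ itself, and $r$ restricts to the identity on it. In other words, \emph{$r$ is a retraction onto this open substack}. In particular, every cohomology class $\alpha$ on it extends to the class $r^*\alpha$ on a stack that is proper over $\fM_{g,n}$.

We combine this with an immediate consequence of the localization sequence.

\begin{lemma}\label{lem:strata}
Let $Y=Y_0\supset Y_1\supset\dots\supset Y_m=\varnothing$ be closed substacks. For each $i$, suppose given classes in $H_*^{\BM}(Y_i)$ whose restrictions span $H^{\BM}_*(Y_i\smallsetminus Y_{i+1})$. Then the pushforwards of all these classes span $H_*^{\BM}(Y)$.\qed
\end{lemma}

Let $\Gamma'$ be a graph that contracts to $\Gamma$ along $i$ edges, and let $|\mathbf k|=k-i$. Label these $i$ edges and the $k-i$ added points by $1,\dots,k$. This gives a proper map $\rho:\fM_{\Gamma'}^{[\mathbf k]}\to\cC_\Gamma^k$. We call the classes
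\[
\rho_*\bigl(r^*\alpha\cap[\fM_{\Gamma'}^{[\mathbf k]}]\bigr)\in H_*^{\BM}(\cC_\Gamma^k)
\]
\emph{standard}.

\begin{lemma}\label{lem:surj}
The restrictions of the standard classes span $H_*^{\BM}(\Conf_k)$.
\end{lemma}

\begin{proof}
Let $Y_i\subset\Conf_k$ be the closed substack where at least $i$ of the points are nodes. On $Y_i\smallsetminus Y_{i+1}$ we have $i$ distinct labelled nodes and $k-i$ distinct smooth unmarked points. Normalize at those nodes. We see that each component of $Y_i\smallsetminus Y_{i+1}$ is the quotient of $\prod_{v\in\Gamma'}\fM_{g_v,n_v+k_v}$ by a finite group, for some labelled $(\Gamma',\mathbf k)$ as above.

Over $\Conf_k$, the corresponding map $\rho$ has image in $Y_i$. The preimage of $Y_i\smallsetminus Y_{i+1}$ is exactly the open substack where no component has been inserted. There $r$ is the identity and $\rho$ is the quotient map, which is surjective on rational Borel--Moore homology. Lemma~\ref{lem:strata} now applies.
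\end{proof}

The stack $\Conf_k$ is smooth. Indeed, the points that lie at nodes lie at different nodes, whose smoothing parameters are independent coordinates on $\fM_\Gamma$. By Poincar\'e duality we may identify the Borel--Moore homology of $\Conf_k$ with
\[
V_k=H^*(\Conf_k).
\]

\begin{proof}[Proof of Lemma~\ref{lem:B}~\textup{(i)}]
By Lemma~\ref{lem:A}~(iii) and Proposition~\ref{prop:formal},
\begin{equation}\label{eq:grF}
\bH^*(\fM_\Gamma,\gr_k\cA)=H^*(X^{B_\Gamma})\otimes\bigl(V_k\otimes\widetilde H^*(X)^{\otimes k}\bigr)_{\mathfrak S_k}.
\end{equation}
Here $\gamma_0\otimes c\otimes\gamma_1\otimes\dots\otimes\gamma_k$ has degree
\begin{equation}\label{eq:degree}
\deg\gamma_0+\deg c+\sum_{i=1}^k(\deg\gamma_i-2),
\end{equation}
and every term of this sum is nonnegative. The diagrams $\cA_k$ likewise lie in nonnegative degrees, so $F_\Gamma=\varinjlim\bH^*(\fM_\Gamma,\cA_k)$.

By Lemma~\ref{lem:surj}, the classes $\theta_k(\gamma_0\otimes c\otimes\gamma)$ with $c$ standard map onto a spanning set of \eqref{eq:grF}. Hence all connecting homomorphisms of the filtration vanish, \eqref{eq:grF} is the associated graded of $F_\Gamma$, and these classes span $F_\Gamma$. By Lemma~\ref{lem:A}~(iii), their images in $H^*(\cZ_\Gamma)$ have the required form.
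\end{proof}

\subsection{Removing a point}

For a vertex $v$ of $\Gamma$, the locus in $\Conf_{k+1}$ where the last point lies on the subcurve $C_v$ is open and closed. Let $\iota_v:V_k\to V_{k+1}$ be pullback to this locus, followed by extension by zero.

The ring $P_\Gamma$ is generated by the functions $\kappa_{v,x}(a)=\langle x,a_v\rangle$ with $x\in H^2(X)$, and $\kappa_{v,x}=\theta_1(1\otimes[C_v]\otimes x)$. Under Poincar\'e duality, product with $[C_v]$ followed by restriction to $\Conf_{k+1}$ is $\iota_v$. So $\kappa_{v,x}$ acts on $\gr F_\Gamma$ by
\begin{equation}\label{eq:kappa}
\gamma_0\otimes c\otimes\gamma\longmapsto\gamma_0\otimes\iota_v(c)\otimes\gamma\otimes x.
\end{equation}

For configurations on an open manifold, one splits such operators by introducing a point near an end, as in \cite{McD1}. We cannot introduce a point near a marking, because the tangent line there is not trivial in families. We place the point on a long chain of bubbles instead.

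\begin{lemma}\label{lem:remove}
Fix an integer $N$ and a vertex $w$ of $\Gamma$. There are degree-preserving, $\mathfrak S_k$-equivariant maps $\partial_w:V_{k+1}\to V_k$, which we regard as removing the last point, such that
\begin{enumerate}
\item $\partial_w\iota_v=\delta_{vw}\cdot\mathrm{id}$ on classes of degree less than $2N$;
\item removing one point by $\partial_w$ commutes with adding a different point by $\iota_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\ge1$ and $\Gamma$ is connected, there is a leg or half-edge $h$ at $w$. Let $T=(B\Gm)^N$, with universal line bundles $L_1,\dots,L_N$. Then $H^*(T)=\Q[z_1,\dots,z_N]$, where $z_i=c_1(L_i)$. Form a chain from the projective completions of the $L_i$, by gluing the zero of each to the point at infinity of the next. Attach the point at infinity of the first link to $C_w$ at $h$, and move $h$ to the zero of the last link. The $k$ points avoid $h$, so we obtain a morphism
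\[
b:\Conf_k\times T\longrightarrow\Conf_k.
\]

Let $\delta:\Conf_k\to\Conf_k\times T$ be the section that takes every $L_i$ to be the tangent line at $h$. Then $b\circ\delta$ is homotopic to the identity. For $N=1$, a homotopy is given by the deformation of $C_w$ to the normal cone of $h$. This does not change the tangent line at $h$, so the general case follows by iteration.

Let $T_i\to T$ be the complement of the zero section in $L_i$, so that $H^*(T_i)=H^*(T)/(z_i)$. Over $T_i$ the $i$-th link has a tautological smooth unmarked point. Taking it as the last point gives a morphism
\[
b_i:\Conf_k\times T_i\longrightarrow\Conf_{k+1}.
\]
For $c\in V_{k+1}$, regard $b_i^*c$ as a polynomial in the variables other than $z_i$, with coefficients in $V_k$. Let $[b_i^*c]_i$ be the sum of its terms that are divisible by $z_1\cdots z_{i-1}$. Define
\[
\partial_w(c)=\delta^*\sum_{i=1}^N\,[b_i^*c]_i .
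\]
The maps $b_i$ and $\delta$ commute with permuting and forgetting the other points, and they preserve the vertices to which those points belong. This gives equivariance and (ii).

If $v\ne w$ then $b_i^*\iota_v=0$. If $v=w$ and $c\in V_k$, then $b_i^*\iota_w(c)$ is obtained from $b^*c$ by setting $z_i=0$. Suppose that $\deg c<2N$. Then every monomial of $b^*c$ omits some variable. It occurs in the $i$-th term of the sum exactly when $z_i$ is the first variable it omits. Hence the sum equals $b^*c$, and $\partial_w\iota_w(c)=\delta^*b^*c=c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}~\textup{(ii)}]
Fix a cohomological degree $m$, and let $G=\bigoplus_k\gr_kF_\Gamma^m$. This is a graded $P_\Gamma$-module, where we now grade by the number $k$ of points. It suffices to show that $G$ has a homogeneous basis over $P_\Gamma$, since any lift of such a basis is a basis of $F_\Gamma^m$.

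Choose $N>m/2$. By \eqref{eq:degree}, Lemma~\ref{lem:remove} applies to all classes $c$ that occur in $G$. For $y\in H_2(X)$, define an operator of degree $-1$ on $G$ by
\[
D_{w,y}(\gamma_0\otimes c\otimes\gamma_1\otimes\dots\otimes\gamma_k)
=\sum_{i=1}^k\langle\gamma_i,y\rangle\,\gamma_0\otimes\partial_w^{(i)}c\otimes\gamma_1\otimes\dots\widehat{\gamma_i}\dots\otimes\gamma_k ,
\]
where $\partial_w^{(i)}$ removes the $i$-th point. Only $\gamma_i$ of degree $2$ contribute, so there are no signs. The operator is well defined on coinvariants by equivariance. By \eqref{eq:kappa} and Lemma~\ref{lem:remove},
\[
[D_{w,y},\kappa_{v,x}]=\delta_{vw}\langle x,y\rangle .
\]
After choosing dual bases, we have $P_\Gamma=\Q[\kappa_1,\dots,\kappa_l]$ and operators $D_i$ with $[D_i,q]=\partial q/\partial\kappa_i$ for all $q\in P_\Gamma$.

Lift a homogeneous basis of $G/(\kappa_1,\dots,\kappa_l)G$ to homogeneous elements $u_\lambda$. These generate $G$. Suppose that $\sum q_\lambda u_\lambda=0$ is a nontrivial homogeneous relation of least degree. Among the generators that occur in it, let $u_\mu$ have greatest degree. No $q_\lambda$ is a nonzero constant, so $\partial q_\mu/\partial\kappa_i\neq0$ for some $i$. Applying $D_i$ gives
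\[
\sum_\lambda\frac{\partial q_\lambda}{\partial\kappa_i}\,u_\lambda+\sum_\lambda q_\lambda\,D_iu_\lambda=0 .
\]
Each $D_iu_\lambda$ that occurs is a combination of generators of degree less than that of $u_\mu$. So this is a relation of smaller degree in which $u_\mu$ has a nonzero coefficient, a contradiction.
\end{proof}

\section{Functions of the multidegree}\label{sec:fun}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Let $\Gamma_C$ be the dual graph of $C$, and let $R=\Q[\Lambda_C]$ be the group algebra, a noetherian ring. It acts on $\Fun_C=\operatorname{Hom}_\Q(R,\Q)$ by translation, and $\Fun_C$ is an injective $R$-module.

For a connected partition $\sigma$ of $\Gamma_C$, let $K_\sigma$ be the kernel of $\Lambda_C\to\Lambda_{\Gamma_C/\sigma}$. Let $I_\sigma\subset R$ be the ideal generated by the elements $[a]-1$ with $a\in K_\sigma$. Let $E_\sigma\subset\Fun_C$ consist of the functions killed by some power of $I_\sigma$.

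Choose a splitting $\Lambda_C=\Lambda_{\Gamma_C/\sigma}\times K_\sigma$. The $\Q$-valued functions on $K_\sigma$ killed by all $m$-fold differences are the polynomials of degree less than $m$, and these form a finite-dimensional space. Therefore multiplication is an isomorphism
\begin{equation}\label{eq:E}
P_C\otimes_{P_{\Gamma_C/\sigma}}\Fun_{\Gamma_C/\sigma}\xrightarrow{\ \sim\ }E_\sigma .
\end{equation}
In particular, $W_s\Fun_C$ is the sum of the $E_\sigma$ for which $\sigma$ has at most $s$ blocks.

Write $\tau\ge\sigma$ if $\tau$ is coarser than or equal to $\sigma$. The join $\sigma\vee\tau$ of two connected partitions is connected. The group $K_\sigma$ is generated by the vectors that move a class of $\Lambda$ from one vertex to another in the same block. Hence $K_{\sigma\vee\tau}=K_\sigma+K_\tau$, and so $I_{\sigma\vee\tau}=I_\sigma+I_\tau$. The ideal of the discrete partition is zero. It follows that for each prime $\mathfrak p\subset R$ there is a unique coarsest $\sigma(\mathfrak p)$ with $I_{\sigma(\mathfrak p)}\subset\mathfrak p$.

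By Matlis's structure theorem \cite{Mat}, the injective module $\Fun_C$ is a direct sum of injective hulls of modules $R/\mathfrak p$. The $I$-power torsion of such a hull is the whole hull if $I\subset\mathfrak p$, and is zero otherwise. Grouping the summands according to $\sigma(\mathfrak p)$ gives a decomposition
\[
\Fun_C=\bigoplus_\tau J_\tau\qquad\text{with}\qquad E_\sigma=\bigoplus_{\tau\ge\sigma}J_\tau .
\]
This decomposition is not canonical, but it shows that the canonical $P_C$-linear map
\[
\bigoplus_{\sigma\text{ with }s\text{ blocks}}\Bigl(E_\sigma\Big/\sum_{\tau>\sigma}E_\tau\Bigr)\longrightarrow W_s\Fun_C/W_{s-1}\Fun_C
\]
is bijective. The connected partitions $\tau\ge\sigma$ correspond to the connected partitions of $\Gamma_C/\sigma$. So by \eqref{eq:E}, the summand indexed by $\sigma$ is $P_C\otimes_{P_{\Gamma_C/\sigma}}N_{\Gamma_C/\sigma}$.

For a loopless graph $\Gamma$, the group $\Aut\Gamma$ acts freely on $\xi_\Gamma^{-1}(C)$. Its orbits are the connected partitions with $\Gamma_C/\sigma\cong\Gamma$. This gives the formula of the lemma at each curve $C$.

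Finally, if $C'$ degenerates to $C$, then $\Gamma_{C'}$ is a contraction of $\Gamma_C$. A connected partition of $\Gamma_{C'}$ pulls back to a connected partition of $\Gamma_C$ with the same quotient graph. Hence the $W_s$ are subdiagrams, and the canonical maps above are maps of diagrams.
\end{proof}

\section{Relations}\label{sec:relations}

Put $H=H^*(X)$, fix $\Gamma$, and write $B=B_\Gamma$ and $[k]=\{1,\dots,k\}$. Let $u:B\sqcup[k]\to B\sqcup[l]$ be a map that is the identity on $B$. It induces a proper map $u^\sharp:\cC_\Gamma^l\to\cC_\Gamma^k$. By multiplication in $H$, it also induces $u_*:H^{\otimes B\sqcup[k]}\to H^{\otimes B\sqcup[l]}$. Define
\[
T_\Gamma=\Bigl(\bigoplus_kH_*^{\BM}(\cC_\Gamma^k)\otimes H^{\otimes B\sqcup[k]}\Bigr)\Big/\bigl(u^\sharp_*c\otimes\gamma-c\otimes u_*\gamma\bigr).
\]
The element $\kappa_{v,x}$ acts on $T_\Gamma$ by $c\otimes\gamma\mapsto(c\times[C_v])\otimes\gamma\otimes x$. A gluing map $j:\fM_\Gamma\to\fM_{\Gamma/\sigma}$ induces $j_*:T_\Gamma\to T_{\Gamma/\sigma}$ by proper pushforward, with the contracted edges becoming additional points. The maps $\theta_k$ induce $T_\Gamma\to F_\Gamma$, compatibly with these operations.

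\begin{proposition}\label{prop:present}
The map $T_\Gamma\to F_\Gamma$ is an isomorphism. The space $H^*(\cZ)$ is the quotient of
\[
\bigoplus_{\Gamma\text{ loopless}}\bigl(T_\Gamma\otimes_{P_\Gamma}\Fun_\Gamma\bigr)_{\Aut\Gamma}
\]
by the relations $t\otimes\varphi=j_*t\otimes\varphi$, where $t\in T_\Gamma$ and $\varphi\in\Fun_{\Gamma/\sigma}$.
\end{proposition}

\begin{proof}
Stratify the complement of $\Conf_k$ in $\cC_\Gamma^k$ by the coincidences among the points and $B$. The strata are copies of $\Conf_l$ with $l<k$, and their closures are the partial diagonals $\cC_\Gamma^l$. By Lemmas~\ref{lem:strata} and~\ref{lem:surj}, the kernel of the surjection $H_*^{\BM}(\cC_\Gamma^k)\to V_k$ is spanned by pushforwards from these diagonals.

Filter $T_\Gamma$ by $k$. The relations lower $k$ when $c$ is such a pushforward. They also lower $k$ when one of the last $k$ factors of $\gamma$ is $1$. So $\gr_kT_\Gamma$ is a quotient of \eqref{eq:grF}. As \eqref{eq:grF} maps isomorphically to $\gr_kF_\Gamma$ through this quotient, $T_\Gamma\to F_\Gamma$ is an isomorphism.

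The relations in the second assertion hold in $H^*(\cZ)$ by the projection formula. Filter the quotient by the number of vertices. Its graded pieces are quotients of the spaces \eqref{eq:graded}. By section~\ref{sec:deduce}, those spaces map isomorphically to the graded pieces of $H^*(\cZ)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
The presentation in Proposition~\ref{prop:present} involves $X$ only through $H$, $\Lambda$ and their pairing. The class \eqref{eq:taut} is represented by $(c\otimes\gamma)\otimes\varphi$ in the summand of the graph obtained by contracting the loops of $\Gamma$. Here $c$ is the standard class defined by $\alpha$, which does not depend on $X$.
\end{proof}

\appendix

\section{Constructible diagrams}\label{app:diagrams}

A \emph{chart} is a complex manifold $U$ with a smooth map to $\fM_\Gamma$. Its stratification by the number of nodes comes from a normal crossings divisor. Constructible sheaves of spaces on $U$ are the same as functors on the exit-path category of $U$ \cite[Theorem~A.9.3]{Lur}. We define $\mathbf E_\Gamma$ as the colimit of the opposites of these categories over the \v Cech nerve of an atlas. The functor $C$ of section~\ref{sec:diagrams} corresponds to the constructible cosheaf $O\mapsto\cC_O$.

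\begin{proof}[Proof of Proposition~\ref{prop:formal}]
(i) Work on the site of locally finite, finite-dimensional polyhedra. Let $\cZ'$ be defined like $\cZ_\Gamma$, but with the space $\Map(\cC_T,X)$ in place of the set of continuous maps. It is the realization of the simplicial stack $\cZ_\Gamma(X^{\Delta^\bullet})$. Homotopy equivalences of targets induce homotopy equivalences of mapping stacks, so $\cZ'$ and $\cZ_\Gamma$ have equivalent singular complexes.

For a family over $T$, let $\mathcal S_T$ be the sheaf $O\mapsto\Map(\cC_O,X)$. Its stalk at $t$ is $\Map(C_t,X)$, because $\cC_T\to T$ is proper and maps to a CW complex extend from compact subsets to neighborhoods. Hence the formation of $\mathcal S_T$ commutes with pullback. Over a chart $U$, this says that $\cZ'_U$ is the extension of $\mathcal S_U$ to the big site.

Extension to the big site, followed by the singular complex, preserves colimits and takes each open set $O\subset U$ to its homotopy type. This composite is therefore left adjoint to the constant sheaf functor \cite[Sections~A.3 and~A.4]{Lur}. The sheaf $\mathcal S_U$ is constructible, since the curve is topologically locally trivial along each stratum. On constructible sheaves, the left adjoint is the colimit over the exit-path category. Descending along an atlas, we find that $\cZ_\Gamma$ has the homotopy type of the colimit of $\Map(C,X)$ over $\mathbf E_\Gamma^{\mathrm{op}}$. Taking cochains proves (i).

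(ii) Let $q:Y\to\fM_\Gamma$ be the projection. The diagram in question is the stalkwise dual of $Rq_!\Q$. Its limit is therefore $R\operatorname{Hom}(Rq_!\Q,\Q)$, which computes $H^*(Y,q^!\Q)$. As $\fM_\Gamma$ is smooth, this is Borel--Moore homology with the stated shift.

(iii) and (iv). On a chart $U$ of complex dimension $u$, a diagram $\Psi$ is a constructible cosheaf. Covariant Verdier duality (\cite[Theorem~5.5.5.1]{Lur}, and \cite{Vol} for constructible objects) gives a constructible sheaf $\mathcal F$ whose compactly supported sections over $O$ are $\Psi(O)[-2u]$. By Poincar\'e duality, the constant cosheaf corresponds to the constant sheaf, and the construction is compatible with smooth maps of charts. Thus $\mathcal F$ descends to the stack, and $\bH^*(\fM_\Gamma,\Psi)=H^*(\fM_\Gamma,\mathcal F)$.

Under this correspondence $j_!$ becomes $j_*[-2e]$, since $j$ is finite and the dimensions differ by $e$. Summation over the fibers becomes the counit $j_*j^!\to\mathrm{id}$, which defines the Gysin map. This proves (iii).

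The cohomology of $\mathcal F$ with supports in a stratum of codimension $c$ is the cohomology of that stratum with coefficients in the local system $\Psi[-2c]$. Given a lower bound for $\Psi$, only finitely many strata contribute in each degree. Each stratum is a stack of finite type, so it has the homotopy type of a CW complex with finite skeleta. Its cohomology therefore commutes with filtered colimits of uniformly bounded below local systems. This proves (iv).
\end{proof}

\section{The cohomology of the stack of curves}

The following statement was used to prove Corollary~\ref{cor:GW}. For Chow groups in genus zero, compare \cite{BaS}.

\begin{proposition}\label{prop:M}
For $n\geq1$, the space $H^*(\fM_{g,n})$ is spanned by classes $\xi_{\Gamma*}(\prod_v\alpha_v)$. Here $\alpha_v$ is pulled back from $\oM_{g_v,n_v}$ if $2g_v-2+n_v>0$, and is a power of a $\psi$-class otherwise.
\end{proposition}

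\begin{proof}
In a fixed degree we may restrict to curves with a bounded number of nodes. The unstable components of a curve are smooth and rational, with one or two special points. Let $t_1$ and $t_2$ be the numbers of components of these two kinds.

Under degeneration, a component of the first kind becomes a tree containing at least one component of the first kind. If $t_1$ does not increase, then unstable components can only degenerate to chains. Hence $(t_1,t_2)$ is upper semicontinuous for the lexicographic order. It stays constant exactly when no unstable component degenerates and no new one appears.

Each component of a level set of $(t_1,t_2)$ is therefore a finite quotient of an open substack of some $\fM_\Gamma$. Here $\Gamma$ is obtained from the dual graph by contracting all edges whose ends are both stable. This open substack is the full preimage of the level set. It is a product of spaces $\oM_{g_v,n_v}$ and of classifying stacks of $\Gm$ or of the affine group of the line. The cohomology of each such classifying stack is generated by a $\psi$-class. Lemma~\ref{lem:strata} completes the proof.
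\end{proof}

\end{document}
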